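\documentclass[10pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{propo}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\vb}{\mathbf{v}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\s}{\mathbf{s}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\la}{\lambda}
\newcommand{\pa}{\partial}
\newcommand{\prox}{\operatorname{prox}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\ip}[2]{\langle #1,\,#2\rangle}

\begin{document}
\title{\bf A One-Inequality Proof of the Sharp MSE Bound\\ for Proximal Denoising}
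\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Proximal denoising recovers a signal $\x_0$ from $\y=\x_0+\sigma\vb$, with $\vb$ standard normal, by minimizing $\frac12\|\y-\x\|^2+\sigma\la f(\x)$ for a convex function $f$. Oymak and Hassibi proved that the worst normalized mean-squared-error over all noise levels equals the mean-squared-distance from $\vb$ to $\la\pa f(\x_0)$, and that this value is approached as $\sigma\to0$. We give a short proof of their theorem from the definition of a subgradient. Both halves come from one inequality: evaluating it at $\x_0$ gives the upper bound, and letting $\sigma\to0$ in it gives the lower bound. The proof needs no first order approximation of $f$, no duality and no continuity property of the subdifferential. It also covers arbitrary noise distributions and constrained estimators.
\end{abstract}

\section{Introduction}

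A standard way to remove noise from a structured signal is to balance closeness to the data against a convex penalty that favors the structure, such as the $\ell_1$ norm for sparsity or the nuclear norm for low rank. The resulting estimator is Moreau's \emph{proximity operator} \cite{Moreau},
\begin{equation}\label{prox}
\prox_f(\y,\tau)=\arg\min_{\x}\ \tfrac12\|\y-\x\|^2+\tau f(\x),
\end{equation}
where $\|\cdot\|$ is the Euclidean norm. We observe $\y=\x_0+\sigma\vb$, take $\tau=\sigma\la$, and measure the normalized mean-squared-error
\[
\mathrm{NMSE}(\sigma)=\frac{\E\|\prox_f(\x_0+\sigma\vb,\sigma\la)-\x_0\|^2}{\sigma^2}.
\]
Its worst case is described by the following objects.
\begin{itemize}
\item \emph{Subdifferential:} $\s\in\pa f(\x_0)$ means that $f(\x)\ge f(\x_0)+\ip{\s}{\x-\x_0}$ for every $\x$.
\item \emph{Distance:} $\dist(\vb,\Kc)=\inf_{\s\in\Kc}\|\vb-\s\|$ for a nonempty set $\Kc$.
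\item \emph{Mean-squared-distance:} $\D(\Kc)=\E[\dist(\vb,\Kc)^2]$ for a standard normal vector $\vb$.
\end{itemize}
Our subject is the main theorem of Oymak and Hassibi \cite[Theorem 1.1]{OH}.

\begin{thm}[Worst case NMSE]\label{main}
Let $f:\R^n\to\R$ be convex, let $\x_0\in\R^n$ and $\la\ge0$, and let $\vb$ be standard normal in $\R^n$. Then
\[
\sup_{\sigma>0}\mathrm{NMSE}(\sigma)=\lim_{\sigma\to0}\mathrm{NMSE}(\sigma)=\D(\la\pa f(\x_0)).
\]
\end{thm}

\noindent{\bf Remark:} The statement in \cite{OH} has a maximum, said to be achieved as $\sigma\to0$. We write it as a supremum and a limit because, as the second example below shows, no positive $\sigma$ need attain it.

\subsection{Examples}

\noindent\emph{1.} {\bf Sparse signals:} If $f$ is the $\ell_1$ norm and $\x_0$ has $k$ nonzero entries, then $\la\pa f(\x_0)$ is a product of $k$ points $\pm\la$ and $n-k$ intervals $[-\la,\la]$. The worst case NMSE is $k(1+\la^2)+(n-k)\,\E[(|v_1|-\la)_+^2]$.

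\smallskip
\noindent\emph{2.} {\bf Quadratic penalty:} If $f=\frac12\|\cdot\|^2$, $\x_0=0$ and $\la>0$, then $\mathrm{NMSE}(\sigma)=n/(1+\sigma\la)^2$. This is always below its limit $n=\D(\{0\})$.

\subsection{Relevant literature}\label{lit}

Theorem \ref{main} and its constrained counterpart have been used for trend filtering \cite{GLCS}, for misspecified models \cite{FG} and for comparing nested constraints \cite{AG}. We know of three routes to it.

In \cite{OH}, the upper bound follows from the optimality conditions (Lemma 4.2 there), and our upper bound is the same computation. Most of the work lies in the lower bound. It approximates $f$ by its directional derivative uniformly in the direction, compares the estimate with the solution of the approximate problem, and splits the Gaussian integral into three regions (Section 5 there). Constraints require a separate argument (Appendices E and F there).

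A second route rescales the objective around $\x_0$ and applies a theorem on convergence of minimizers, as in Knight and Fu \cite{KF} and, for general convex penalties, Hejn\'y et al.\ \cite[Theorem 2.1]{HWBK}. One must then identify the limiting minimizer by duality and prove the upper bound separately.

The third route is the shortest and the closest to ours. For fixed $\vb$, the normalized error is, up to sign, the Yosida approximation at $\x_0$ of the monotone operator $\la\pa f-\vb$. The norm of a Yosida approximation is bounded by, and converges to, the norm of the minimal section; see Br\'ezis \cite[Proposition 2.6]{Brezis} or Peypouquet and Sorin \cite[Section 2.2.1]{PS}. We are not aware of an earlier derivation of Theorem \ref{main} from this fact, but it shows that our deterministic statement \eqref{det} is classical in substance. The textbook proof first obtains the bound from monotonicity. It then shows that the proximal points converge to $\x_0$ and that the graph of the operator is closed, by maximality or by lower semicontinuity of the function. Finally it passes to a cluster point.

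We borrow the cluster point from that proof. We also use the idea behind the transportation formula of Hiriart-Urruty and Lemar\'echal \cite[Chapter XI]{HUL}, namely that a subgradient at one point is an approximate subgradient at another. None of these results is assumed below. What we add is the observation that the computation giving the upper bound already contains the lower bound, if one point in it is left free. This has the following advantages.
\begin{itemize}
\item Compared with the first two routes, there is no approximate problem, directional derivative, projection, duality or splitting of integrals.
\item Compared with the third route, the convergence of the proximal points and the closed graph lemma both drop out. Our key inequality evaluates the penalty only at points that do not depend on $\sigma$, so taking the limit in it requires no regularity.
\item The penalty may take the value $+\infty$, so constraints need no second proof.
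\end{itemize}

\section{Main Contributions}

\subsection{Notation}\label{notation}

Throughout, $h:\R^n\to\R\cup\{+\infty\}$ is convex and lower semicontinuous, $h(\x_0)$ is finite, and $\pa h(\x_0)$ is nonempty. For $\vb\in\R^n$ and $\sigma>0$ we put
\[
\x_\sigma=\prox_h(\x_0+\sigma\vb,\sigma),\qquad
\w_\sigma=\frac{\x_\sigma-\x_0}{\sigma},\qquad
d=\dist(\vb,\pa h(\x_0))<\infty .
\]
Two standard facts make the statements meaningful. First, for such $h$ the minimizer defining $\prox_h(\y,\sigma)$ exists, is unique and is continuous in $\y$ \cite{Moreau}; in particular $\w_\sigma$ is measurable in $\vb$. This is our only use of lower semicontinuity. Second, a finite convex function on $\R^n$ is continuous and has a subgradient at every point \cite[Theorems 10.1 and 23.4]{Rock}. Thus $h=\la f$ is an admissible choice.

\subsection{Results on denoising}

\begin{thm}[General penalty and noise]\label{general}
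For every $\vb\in\R^n$,
\begin{equation}\label{det}
\|\w_\sigma\|\le d\quad\text{for all }\sigma>0,\qquad\text{and}\qquad \lim_{\sigma\to0}\|\w_\sigma\|=d .
\end{equation}
If $\vb$ is random, with any distribution, then the following identity holds in $[0,\infty]$:
\begin{equation}\label{stoch}
\sup_{\sigma>0}\E\|\w_\sigma\|^2=\lim_{\sigma\to0}\E\|\w_\sigma\|^2=\E[\dist(\vb,\pa h(\x_0))^2].
\end{equation}
\end{thm}

Theorem \ref{main} is the case $h=\la f$ with standard normal $\vb$. Indeed, $\prox_{\la f}(\y,\sigma)=\prox_f(\y,\sigma\la)$, so $\E\|\w_\sigma\|^2=\mathrm{NMSE}(\sigma)$. Moreover $\pa(\la f)(\x_0)=\la\pa f(\x_0)$: for $\la>0$ this is immediate from the definition, and for $\la=0$ both sides are $\{0\}$.

\smallskip
\noindent{\bf Remark:} For constrained estimators, Fang and Guntuboyina \cite{FG} already noted that Gaussianity can be replaced by zero mean and a finite second moment.

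\subsection{Organization of the paper}

Section \ref{upper} derives the key inequality and the upper bound. Section \ref{lower} derives the lower bound from the same inequality and completes the proof. Section \ref{further} applies the result to constrained denoising.

\section{Upper Bound from a Single Inequality}\label{upper}

Fix $\vb\in\R^n$. We start with the usual optimality condition and include its proof for completeness.

\begin{lem}[Optimality condition]\label{optlem}
For all $\sigma>0$ and $\x\in\R^n$,
\begin{equation}\label{opt}
h(\x)\ge h(\x_\sigma)+\ip{\vb-\w_\sigma}{\x-\x_\sigma}.
\end{equation}
\end{lem}

\begin{proof}
We may assume $h(\x)<\infty$. For $0<t\le1$, moving from $\x_\sigma$ to $\x_\sigma+t(\x-\x_\sigma)$ cannot decrease the objective. Since $h$ is convex and $\x_0+\sigma\vb-\x_\sigma=\sigma(\vb-\w_\sigma)$, this gives
\[
0\le -t\sigma\ip{\vb-\w_\sigma}{\x-\x_\sigma}+\tfrac{t^2}{2}\|\x-\x_\sigma\|^2+t\sigma\big(h(\x)-h(\x_\sigma)\big).
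\]
Divide by $t\sigma$ and let $t\to0$.
\end{proof}

The next lemma eliminates the term $h(\x_\sigma)$.

\begin{lem}[Key inequality]\label{keylem}
For all $\sigma>0$ and $\x\in\R^n$,
\begin{equation}\label{key}
\boxed{\;h(\x)-h(\x_0)-\ip{\vb-\w_\sigma}{\x-\x_0}\ \ge\ \sigma\|\w_\sigma\|\big(\|\w_\sigma\|-d\big).\;}
\end{equation}
\end{lem}

\begin{proof}
Let $\s\in\pa h(\x_0)$, so that $h(\x_\sigma)\ge h(\x_0)+\sigma\ip{\s}{\w_\sigma}$. Insert this into \eqref{opt} and write $\x-\x_\sigma=(\x-\x_0)-\sigma\w_\sigma$. The left side of \eqref{key} is then at least
\[
\sigma\ip{\s-\vb+\w_\sigma}{\w_\sigma}\ \ge\ \sigma\|\w_\sigma\|\big(\|\w_\sigma\|-\|\vb-\s\|\big),
\]
by the Cauchy--Schwarz inequality. Take the supremum over $\s$.
\end{proof}

\begin{propo}[Upper bound]\label{up}
$\|\w_\sigma\|\le d$ for every $\sigma>0$.
\end{propo}

\begin{proof}
At $\x=\x_0$ the left side of \eqref{key} is zero, so $\|\w_\sigma\|>d$ is impossible.
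\end{proof}

\section{Matching lower bound when $\sigma\to0$}\label{lower}

\subsection{Deterministic lower bound}

\begin{propo}[Lower bound]\label{low}
$\liminf_{\sigma\to0}\|\w_\sigma\|\ge d$.
\end{propo}

\begin{proof}
The vectors $\w_\sigma$ are bounded by Proposition \ref{up}. Hence there is a sequence $\sigma_k\to0$ along which they converge to some $\w$ with $\|\w\|=\liminf_{\sigma\to0}\|\w_\sigma\|$. Along this sequence the right side of \eqref{key} tends to zero, so
\[
h(\x)\ge h(\x_0)+\ip{\vb-\w}{\x-\x_0}\qquad\text{for every }\x .
\]
By definition, $\vb-\w\in\pa h(\x_0)$. Therefore $d\le\|\vb-(\vb-\w)\|=\|\w\|$.
\end{proof}

\subsection{Passing to the NMSE}

\begin{proof}[Proof of Theorems \ref{general} and \ref{main}]
Propositions \ref{up} and \ref{low} give \eqref{det} for every $\vb$. When $\vb$ is random, Fatou's lemma and \eqref{det} give
\[
\E[d^2]\ \le\ \liminf_{\sigma\to0}\E\|\w_\sigma\|^2\ \le\ \limsup_{\sigma\to0}\E\|\w_\sigma\|^2\ \le\ \sup_{\sigma>0}\E\|\w_\sigma\|^2\ \le\ \E[d^2].
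\]
This is \eqref{stoch}, and $h=\la f$ gives Theorem \ref{main}.
\end{proof}

\section{Further discussion: constrained denoising}\label{further}

The other two denoising theorems of \cite{OH} correspond to other choices of $h$. Let $\Cc$ be a closed convex set containing $\x_0$, and let $T_\Cc(\x_0)$ be the closure of the cone generated by $\Cc-\x_0$. Its polar cone is
\begin{equation}\label{polar}
T_\Cc(\x_0)^*=\{\s:\ip{\s}{\x-\x_0}\le0\text{ for all }\x\in\Cc\}.
\end{equation}

\begin{cor}[Constrained denoising]\label{con}
Let $f$, $\la$ and $\vb$ be as in Theorem \ref{main}, and let $\x^*$ minimize $\frac12\|\x_0+\sigma\vb-\x\|^2+\sigma\la f(\x)$ over $\x\in\Cc$. Then
\[
\sup_{\sigma>0}\frac{\E\|\x^*-\x_0\|^2}{\sigma^2}
=\lim_{\sigma\to0}\frac{\E\|\x^*-\x_0\|^2}{\sigma^2}
=\D\big(\la\pa f(\x_0)+T_\Cc(\x_0)^*\big).
\]
For $\la=0$ the value is $\D(T_\Cc(\x_0)^*)$. If moreover $\Cc=\{\x:f(\x)\le f(\x_0)\}$ and $\x_0$ does not minimize $f$, it is $\D(\cone(\pa f(\x_0)))$.
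\end{cor}

\begin{proof}
Let $\iota_\Cc$ be $0$ on $\Cc$ and $+\infty$ elsewhere. By \eqref{polar}, $\pa\iota_\Cc(\x_0)=T_\Cc(\x_0)^*$. The subdifferential of a sum of two proper convex functions is the sum of their subdifferentials when one of the functions is finite everywhere \cite[Theorem 23.8]{Rock}. Hence $h=\la f+\iota_\Cc$ has the nonempty subdifferential $\la\pa f(\x_0)+T_\Cc(\x_0)^*$ at $\x_0$, and Theorem \ref{general} applies.

For the last claim, if $f$ is finite and convex and $\x_0$ does not minimize it, then the normal cone \eqref{polar} of the sublevel set equals $\cone(\pa f(\x_0))=\bigcup_{t\ge0}t\,\pa f(\x_0)$ \cite[Corollary 23.7.1]{Rock}.
\end{proof}

The case $\la=0$ is Theorem 3.1 of \cite{OH}. The general case shows that the upper bound in Theorem 3.2 of \cite{OH} is always the exact worst case.

\section{Discussion of the results}

Inequality \eqref{key} also explains why the worst case occurs at small noise. Let $\pa_\epsilon h(\x_0)$ be the set of all $\s$ with $h(\x)\ge h(\x_0)+\ip{\s}{\x-\x_0}-\epsilon$ for every $\x$. The right side of \eqref{key} is at least $-\sigma d^2/4$, so the residual $\vb-\w_\sigma$ lies in $\pa_{\sigma d^2/4}h(\x_0)$. At every noise level we therefore have
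\[
\dist\big(\vb,\pa_{\sigma d^2/4}h(\x_0)\big)\ \le\ \|\w_\sigma\|\ \le\ \dist\big(\vb,\pa h(\x_0)\big).
\]
The error can fall below $d$ only because the residual may lie in a set slightly larger than the subdifferential, and that set shrinks to the subdifferential as $\sigma\to0$.

We have treated the three denoising theorems of \cite{OH}. The results there on tuning $\la$ and on the LASSO involve separate concentration and integral geometry arguments, which we have not revisited.

\end{document}
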